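# Lognormal approximations and the limits of homogenization for transport past randomly distributed sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solute exchange in tissues such as the placenta takes place at irregularly positioned sites. We study a model in which solute moves by advection and diffusion past $N$ uniformly random point sinks with first-order kinetics. Existing predictions of the concentration statistics rest on formal additive corrections to a homogenized solution. Expanding the logarithm of the concentration instead, we prove a normal approximation whose error bound is uniform in $N$, in position, and in the Péclet and Damköhler numbers whenever $\mathrm{Da}=O(1+\mathrm{Pe})$. For $\mathrm{Da}\ll1+\mathrm{Pe}$ we obtain explicit formulae for all positive moments of the concentration, which remain valid when fluctuations exceed the mean. The homogenized solution has small relative error at every point if and only if $\mathrm{Da}\ll N^{-1}+N^{-1/2}\mathrm{Pe}$. Beyond this threshold, the variability of the transmitted flux is dominated by pairs of sinks.

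*Keywords:* homogenization; transport; spatial disorder; normal approximation.

## 1. Introduction

The fine structure of an exchange organ is seldom known in detail. A model of its function should therefore describe the spread of outcomes over plausible structures, and should indicate when a smooth description can be trusted. Both questions become delicate when solute passes many sites of uptake, because small local errors can accumulate.

Motivated by maternal blood flow in the placenta, Chernyavsky et al. (2011, 2012) examined transport along a line of point sinks with zeroth-order kinetics, and Russell et al. (2016) considered first-order sinks of random strength. Russell & Jensen (2020) treated first-order sinks at random locations. Using a Green's function, they predicted the covariance of the concentration and a correction to its mean, and tested these against simulations. Price et al. (2022) added the second-order contribution to the mean, extended the method to higher dimensions and solved the purely advective problem exactly. The expansions in these last two studies are formal, and they require the corrections to be small compared with the homogenized solution.

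Rigorous results for related equations concern particular limits. For a fixed macroscopic problem with a rapidly varying random potential, the leading corrector is Gaussian (Figari et al., 1982; Bal, 2008). For fixed disorder in a lengthening domain, products of random matrices obey a central limit theorem (Le Page, 1982), whose coefficients can be expanded for weak disorder (Drabkin & Schulz-Baldes, 2015). Texier (2020) calculated such coefficients for the point-impurity model of Frisch & Lloyd (1960). These results do not control a finite domain with a prescribed number of sinks as all the parameters vary together.

Here we obtain such control for the uniformly random array of Russell & Jensen (2020). We exploit the fact that derivatives of the log-concentration with respect to the sink distribution alternate in sign and decay in space. This determines its mean (4.4) and variance (4.9), a Berry–Esseen bound on its distribution (4.12), and the moments of the concentration (4.16). Together these yield a necessary and sufficient condition (4.18) for homogenization to be accurate, with no restriction on the Péclet or Damköhler number. All error estimates are proved, with the more technical steps placed in appendices.

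## 2. Model definition

We measure length in units of the mean inter-sink distance, so that the domain has length $L=\varepsilon^{-1}=N+1$, and we take $N\ge9$. The Péclet number $\mathrm{Pe}\ge0$ and the Damköhler number $a\equiv\mathrm{Da}>0$ compare advection and uptake with diffusion over unit distance. The concentration satisfies

$$C_{xx}-\mathrm{Pe}\,C_x=aC\mu,\qquad (\mathrm{Pe}\,C-C_x)|_0=\varepsilon,\qquad C|_L=0,\qquad \mu=\sum_{j=1}^N\delta_{\xi_j},\tag{2.1}$$

where the $\xi_j$ are independent and uniform on $(0,L)$. Replacing $\mu$ by unit density gives the homogenized solution $C_H$. We study

$$Y(x)=\log\,[C(x)/C_H(x)].$$

At $x=L$ this ratio is defined by continuity, and it compares the transmitted fluxes.

The results are expressed in terms of

$$\lambda=\min(L,\mathrm{Pe}^{-1},a^{-1/2}),\quad \kappa=a\lambda,\quad n=x+\lambda,\quad n_*=\min(x,L-x)+\lambda,\quad \theta=\kappa^2n.\tag{2.2}$$

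Here $\lambda$ is the range over which sinks interact, $\kappa$ measures the depletion caused by one sink, and $n$ estimates the number of sinks that influence $C(x)$. We frequently use $\kappa\lambda\le1$, $\lambda\le L$ and $n\le2L$.

Until §4.5 we assume that $\kappa\le\kappa_*$ for an arbitrary fixed $\kappa_*\ge1$, which amounts to $\mathrm{Da}=O(1+\mathrm{Pe})$. Likewise $\kappa\ll1$ amounts to $\mathrm{Da}\ll1+\mathrm{Pe}$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and the generic positive constants $c$ and $K$, depend only on $\kappa_*$ and on the orders of any moments or derivatives involved. **They never depend on $N$, $\mathrm{Pe}$, $\mathrm{Da}$ or $x$.**

Ensemble averages are written $\langle\cdot\rangle$, with associated norms $\|\cdot\|_p$. Integrals are over $(0,L)$ unless indicated, and $\wedge,\vee$ denote minimum and maximum.

## 3. Constructing an expansion

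### 3.1 Derivatives of the log-concentration

We replace $a\mu$ in (2.1) by a finite measure $\nu\ge0$. Let $\psi_\pm$ solve $\psi''=(\tfrac14\mathrm{Pe}^2+\nu)\psi$ with

$$\psi_-(0)=1,\quad \psi_-'(0)=\tfrac12\mathrm{Pe},\quad \psi_+(L)=0,\quad \psi_-'\psi_+-\psi_-\psi_+'=1.$$

Both functions are positive and convex on $[0,L)$, with $\psi_-$ non-decreasing and $\psi_+$ decreasing. The symmetric Green's function is

$$\Gamma(y,z)=\psi_+(y)\psi_+(z)\,s(y\wedge z),\qquad s=\psi_-/\psi_+,\tag{3.1}$$

and the concentration is $\varepsilon e^{\mathrm{Pe}\,x/2}\Gamma(0,x)$. Writing $\gamma(y)=\Gamma(y,y)$, the Wronskian condition gives

$$|\gamma'|\le1,\qquad\gamma(L)=0,\qquad \omega(y,z)\equiv\frac{s(y)}{s(z)}=\exp\Big(-\int_y^z\frac{dt}{\gamma(t)}\Big)\quad(y\le z).\tag{3.2}$$

We also need $\Gamma^x(y,z)=\psi_+(y)\psi_+(z)[s(y\wedge z)-s(x)]_+$. This is the Green's function on $(x,L)$ with zero boundary values, extended by zero.

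Fix $x$ and define $F(\nu)=-\log[\Gamma(0,x)/(L-x)]$, so that $Y=F(a\,dy)-F(a\mu)$. When $\nu$ is varied in a direction $\eta$, the derivative of $\Gamma(y,z)$ is $-\int\Gamma(y,t)\Gamma(t,z)\,\eta(dt)$, and similarly for $\Gamma^x$. The derivative of $F$ therefore has kernel

$$h_1(y)=\frac{\Gamma(0,y)\Gamma(y,x)}{\Gamma(0,x)}=\Gamma(y,y)-\Gamma^x(y,y).$$

Each further differentiation inserts a new point into one Green's function. Thus the $k$th derivative has kernel $(-1)^{k-1}h_k$, where

$$h_k(y_1,\dots,y_k)=\sum_{\text{cycles}}\Big[\prod_{i=1}^k\Gamma(y_i,y_{i+1})-\prod_{i=1}^k\Gamma^x(y_i,y_{i+1})\Big].\tag{3.3}$$

The sum runs over the $(k-1)!$ cyclic orderings, with $y_{k+1}=y_1$. Such sums are familiar from Markov loop measures (Le Jan, 2011). The formula extends to $x=L$ by continuity, with $\Gamma^L=0$.

Because $0\le\Gamma^x\le\Gamma$, every $h_k$ is non-negative. Its derivative is $-h_{k+1}$, so it decreases as $\nu$ increases. Taylor remainders can therefore be bounded at the smallest measure involved.

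The kernels $\Gamma$, $\Gamma^x$ and $\Gamma-\Gamma^x$ are positive semi-definite, each being $\psi_+(y)\psi_+(z)$ times a non-negative, non-decreasing function of $y\wedge z$. So is the pointwise product $h_2=(\Gamma-\Gamma^x)(\Gamma+\Gamma^x)$, and hence $F$ is concave.

The effect of adding a sink is $D_yF=F(\nu+a\delta_y)-F(\nu)$. Integrating the derivatives with respect to sink strength gives

$$D_yF=\log\frac{1+a\Gamma(y,y)}{1+a\Gamma^x(y,y)},\qquad 0\le(-1)^{k-1}D_{y_1}\cdots D_{y_k}F\le a^kh_k.\tag{3.4}$$

To bound $h_k$, let $y_-$ and $y_+$ be its smallest and largest arguments. For $y\le z$ we have $\Gamma(y,z)^2=\gamma(y)\gamma(z)\omega(y,z)$. Every cycle traverses $(y_-,y_+)$ at least twice, so the first product in (3.3) is at most $\omega(y_-,y_+)\prod\gamma(y_i)$. Each ratio $\Gamma^x/\Gamma$ is at least $1-\omega(x\wedge y_-,y_-)$. Hence

$$h_k\le k!\;\omega(x\wedge y_-,y_+)\prod_{i=1}^k\gamma(y_i).\tag{3.5}$$

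### 3.2 Magnitudes in a random array

Suppose that $\nu/a$ dominates a sum of independent components (single sinks, Poisson processes or deterministic densities) whose total mean density is at least $\frac14$. Appendix A shows that (3.5) then implies

$$\|h_k\|_p\lesssim\lambda^kw,\qquad w(y_1,\dots,y_k)\equiv e^{-c(y_+-x\wedge y_-)/\lambda}.\tag{3.6}$$

This remains true if four of the $N$ sinks are removed or held fixed. Allowing $c$ to decrease, the weights satisfy

$$\int w(y)\,dy\lesssim n,\qquad \int w(y_1,\dots,y_k,z)\,dz\lesssim\lambda\,w(y_1,\dots,y_k).\tag{3.7}$$

Appendix A also supplies lower bounds when $\langle\nu\rangle\le a\,dy$. For a small constant $c_0$, let $\Lambda=[0,(x+c_0\lambda)\wedge(L-\frac12\lambda)]$, so that $|\Lambda|\gtrsim n$. For each $y\in\Lambda$, with probability at least $\frac12$,

$$h_1(y)\gtrsim\lambda,\qquad h_2(y,z)\gtrsim\lambda^2\quad(y\le z\le y+c_0\lambda),\tag{3.8}$$

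even after any measure of mass at most $2a$ is added to $\nu$.

We write $H_k$ for $h_k$ evaluated at $\nu=a\,dy$. These kernels are explicit, because in that case

$$\Gamma(y,z)=\frac{e^{-\phi|y-z|}}{2\phi}\,\frac{(1+Re^{-2\phi(y\wedge z)})(1-e^{-2\phi(L-y\vee z)})}{1+Re^{-2\phi L}},\tag{3.9}$$

with $\phi=(a+\frac14\mathrm{Pe}^2)^{1/2}$ and $R=(2\phi-\mathrm{Pe})/(2\phi+\mathrm{Pe})$. Our approximations involve three functions:

$$\begin{aligned}
m(x)&=\varepsilon a\int H_1+\tfrac12a^2\Big[\int H_2(y,y)\,dy-\varepsilon\iint H_2\Big],\\
v(x_1,x_2)&=(1-\varepsilon)a^2\Big[\int H_1^{x_1}H_1^{x_2}-\varepsilon\int H_1^{x_1}\int H_1^{x_2}\Big],\\
v_2(x)&=\tfrac12a^4\iint H_2^2 .
\end{aligned}\tag{3.10}$$

Superscripts identify the observation point, and $v$ without arguments means $v(x,x)$. The covariance predicted by Russell & Jensen (2020) is $C_H(x_1)C_H(x_2)v(x_1,x_2)$. We abbreviate a recurring error by $E=(\kappa+\varepsilon)\theta$.

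## 4. Stochastic contributions

### 4.1 The mean of $Y$

For later use we allow $M\ge N$ independent sinks, each with density $p=\rho/M$, where $\frac12\le\rho(y)\le2$ and $\rho=1+O(\kappa+\varepsilon)$. If $\int p<1$, a sink is absent with the remaining probability. The model (2.1) has $M=N$ and $\rho=1-\varepsilon$. The limit $M\to\infty$ gives a Poisson process of intensity $\rho$; averages converge because each sink changes $F$ by at most $aL$.

Following Lindeberg's replacement method, we exchange the sinks $a\delta_\xi$ for their means $ap\,dy$ one at a time. At each step we expand both alternatives about the measure $\nu$ formed by the other sinks, smeared or not. The linear terms cancel on averaging over $\xi$.

We first apply this to $h_k$. By (3.6) and (3.7), each step changes its average by $O(a^2\lambda^{k+3}w/M)$. Changing the final smooth density to unity contributes $O((\kappa+\varepsilon)a\lambda^{k+2}w)$. Since $(\kappa+\varepsilon)\lambda\le2$,

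$$\langle h_k\rangle=H_k+O(\kappa\lambda^kw).\tag{4.1}$$

This holds for every partly smeared array, with up to two sinks omitted.

For $F$ itself, one step gives

$$\langle F(\nu+ap\,dy)-F(\nu+a\delta_\xi)\rangle=\tfrac12a^2\Big[\int\langle h_2(y,y)\rangle p-\iint\langle h_2\rangle pp\Big]+O(\kappa^3n/M).$$

Also $F(a\,dy)-F(a\rho\,dy)=a\int H_1(1-\rho)+O((\kappa+\varepsilon)^2\lambda\theta)$. Summing the steps and using (4.1),

$$\langle Y\rangle=a\int H_1(1-\rho)+\tfrac12a^2\Big[\int H_2(y,y)\,dy-\frac1M\iint H_2\Big]+O(E).\tag{4.2}$$

For (2.1) this reads $\langle Y\rangle=m+O(E)$, and in particular $\langle Y\rangle\lesssim\theta+\varepsilon\kappa n$.

To obtain a matching lower bound, concavity and (3.8) give

$$\langle Y\rangle\ge F(a\,dy)-F((1-\varepsilon)a\,dy)\ge\varepsilon a\int H_1\gtrsim\varepsilon\kappa n.\tag{4.3}$$

Moreover, keeping the Taylor remainder in integral form, each replacement contributes at least

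$$\varepsilon\int\!\!\int_0^a(a-t)\langle h_2(y,y)|_{\nu+t\delta_y}\rangle\,dt\,dy-\tfrac12a^2\varepsilon^2\iint\langle h_2\rangle\ \ge\ c\varepsilon\theta-K\varepsilon^2\lambda\theta .$$

Thus $\langle Y\rangle\ge c\theta-K\varepsilon\kappa n$. Combining this with (4.3), and noting that $E=\kappa(\theta+\varepsilon\kappa n)$, we have for all $\kappa\le\kappa_*$ and $0\le x\le L$

$$\boxed{\ \langle Y\rangle\asymp\theta+\varepsilon\kappa n,\qquad |\langle Y\rangle-m|\lesssim\kappa\langle Y\rangle.\ }\tag{4.4}$$

### 4.2 The variance of $Y$

Let $b_k(y_1,\dots,y_k)$ be the average of $D_{y_1}\cdots D_{y_k}F$ over $N-k$ uniform sinks. Taylor expansion and (4.1) give

$$b_k=(-1)^{k-1}a^kH_k+O(\kappa^{k+1}w),\qquad k=1,2.\tag{4.5}$$

The Hoeffding decomposition (see Efron & Stein, 1981) writes $\sigma^2\equiv\operatorname{Var}Y$ as $\sum_{k\ge1}\sigma_k^2$. Here $\sigma_k^2$ is $\binom Nk$ times the mean square of $b_k(\xi_1,\dots,\xi_k)$ after centring in each argument.

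Every component of order three or more involves some triple of sinks. The components involving a given triple form an orthogonal projection of the corresponding third difference of $F$. Hence (3.4) and (3.6) give

$$\sum_{k\ge3}\sigma_k^2\lesssim\kappa^6\lambda^2n\le\kappa^5\lambda n.\tag{4.6}$$

At second order, the average of $b_2(y,z)$ over $z$ is $O(\varepsilon\kappa^2\lambda w(y))$, so centring changes $\sigma_2^2$ by $O(\kappa^4\lambda^2)$. Using (4.5) and $\binom N2\varepsilon^2=\frac12+O(\varepsilon)$,

$$\sigma_2^2\lesssim\kappa^4\lambda n,\qquad\sigma_2^2=v_2+O(\kappa^5\lambda n+\kappa^3\lambda).\tag{4.7}$$

The first-order term needs more care, because it nearly cancels at the outlet. Both $\sigma_1^2$ and $v$ have the form $\frac12(1-\varepsilon)\varepsilon\iint[b(y)-b(z)]^2$, with $b=b_1$ and $b=aH_1$ respectively. We claim that in both cases

$$\varepsilon\iint|b(y)-b(z)|\,dy\,dz\lesssim\kappa n_*.\tag{4.8}$$

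For $x\le L/2$ this follows from $\int b\lesssim\kappa n$. For $x>L/2$, pairs with $y\vee z>x$ contribute $O(\kappa(L-x))$.

For the remaining pairs, let $t$ be the least distance from $y$ or $z$ to an end of the domain. Imposing zero boundary values at $y\pm t$ replaces $\gamma(y)$ by

$$\gamma_t(y)=\gamma(y)\frac{(1-\omega_-)(1-\omega_+)}{1-\omega_-\omega_+},\qquad\omega_-=\omega(y-t,y),\quad\omega_+=\omega(y,y+t).$$

Thus $0\le\gamma-\gamma_t\le\gamma(\omega_-+\omega_+)$, which has mean $O(\lambda e^{-ct/\lambda})$ by (A.1). Translation shows that $\gamma_t(y)$ and $\gamma_t(z)$ have the same distribution. For $y\le x$ we have $b_1(y)=\langle\log(1+a\gamma(y))\rangle$ and $h_1(y)=\gamma(y)$. Therefore $|b(y)-b(z)|\lesssim\kappa e^{-ct/\lambda}$ in both cases, and integration proves (4.8).

Since $b=O(\kappa)$ and $b_1-aH_1=O(\kappa^2)$, it follows that $\sigma_1^2\lesssim\kappa^2n_*$ and $|\sigma_1^2-v|\lesssim\kappa^3n_*$.

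We next bound the variance from below. By (3.8), $b_1\ge c_1\kappa$ on $\Lambda$ for some $c_1>0$. The bounds $b_1(z)\le a(L-z)$ and $b_1\lesssim\kappa w$ show that $b_1\le\frac12c_1\kappa$ on a set of length $\gtrsim L-x+\lambda$. Hence

$$\sigma_1^2\gtrsim\varepsilon\kappa^2n(L-x+\lambda)\gtrsim\kappa^2n_*.$$

Similarly $-b_2\gtrsim\kappa^2$ on a set of area $\gtrsim\lambda n$, while centring alters $b_2$ by $O(\varepsilon\lambda\kappa^2)$. If $\varepsilon\lambda$ is below a small constant, this gives $\sigma_2^2\gtrsim\kappa^4\lambda n$. Otherwise $n\lesssim\lambda$, and $\kappa^4\lambda n\lesssim\kappa^2\lambda\lesssim\sigma_1^2$.

Collecting these estimates, for all $\kappa\le\kappa_*$ and $0\le x\le L$,

$$\boxed{\ \sigma^2\asymp\kappa^2n_*+\kappa^4\lambda n,\qquad|\sigma^2-v-v_2|\lesssim\kappa\sigma^2.\ }\tag{4.9}$$

### 4.3 The distribution of $Y$

We use the resampling form of Stein's method (Chatterjee, 2008; Lachièze-Rey & Peccati, 2017), with a monotonicity argument due to Shao & Zhang (2019). The general inequality (4.11) below belongs to that literature, and we derive it for completeness.

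Let $W=Y-\langle Y\rangle$, and let $\xi_j'$ be independent copies of the sink locations. Let $\Delta_j$ be the decrease in $Y$ when $\xi_j$ is replaced by $\xi_j'$. Let $\tilde\Delta_j$ be the same quantity after $\xi_1,\dots,\xi_{j-1}$ have already been replaced. The sum of the $\tilde\Delta_j$ telescopes, and interchanging $\xi_j$ and $\xi_j'$ reverses the signs of $\Delta_j$ and $\tilde\Delta_j$. Consequently

$$\langle Wf(W)\rangle=\tfrac12\sum_j\big\langle[f(W)-f(W-\Delta_j)]\tilde\Delta_j\big\rangle.\tag{4.10}$$

It also follows that $T=\frac12\sum\Delta_j\tilde\Delta_j$ has mean $\sigma^2$ and that $T^*=\frac12\sum\Delta_j|\tilde\Delta_j|$ has mean zero.

Rescale temporarily so that $\sigma=1$, and let $\Phi$ be the standard normal distribution function. The bounded solution of $f'(u)-uf(u)=\mathbf 1_{u\le t}-\Phi(t)$ has $|f'|\le1$, and $uf(u)$ is increasing with modulus at most one (Chen et al., 2011, Lemma 2.3). Setting $\chi(u)=uf(u)-\mathbf 1_{u\le t}$, monotonicity of its two terms gives

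$$|f(W)-f(W-\Delta_j)-\Delta_jf'(W)|\le\Delta_j[\chi(W)-\chi(W-\Delta_j)].$$

Using (4.10) and the interchange again, $|\langle Wf(W)-Tf'(W)\rangle|\le2\langle T^*\chi(W)\rangle\le4\langle|T^*|\rangle$. Restoring the scale,

$$|\mathbb P(W\le\sigma t)-\Phi(t)|\le\sigma^{-2}\big[(\operatorname{Var}T)^{1/2}+4(\operatorname{Var}T^*)^{1/2}\big].\tag{4.11}$$

Appendix B shows that both variances are $O(\kappa^2(\sigma^2+\kappa^4\lambda n))$, which is $O(\kappa^2\sigma^2)$ by (4.9). Therefore, for all $\kappa\le\kappa_*$ and $0\le x\le L$,

$$\boxed{\ \sup_t\Big|\mathbb P\Big(\frac{Y-\langle Y\rangle}{\sigma}\le t\Big)-\Phi(t)\Big|\lesssim\frac\kappa\sigma\asymp(n_*+\kappa^2\lambda n)^{-1/2}.\ }\tag{4.12}$$

The concentration is thus nearly lognormal whenever $n_*+\kappa^2\lambda n$ is large, even if individual sinks are not weak. For small $\kappa$, substituting the explicit values $m$ and $v+v_2$ for the mean and variance adds an error $O(\kappa+E/\sigma)$.

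The rate cannot be improved in general. As $\mathrm{Pe}\to\infty$ with $\kappa$, $N$ and $x\in[1,L-1]$ fixed, each upstream sink divides $C$ by $1+\kappa$, which is the staircase limit of Price et al. (2022). Then $Y$ becomes an affine function of a binomial variable whose largest atom has probability $\gtrsim n_*^{-1/2}$.

### 4.4 Moments of the concentration

Moments of $C$ depend on tails that (4.12) does not control. Fix $Q$, take points $x_i\le x$ and exponents $q_i\ge0$ with $\sum q_i\le Q$, and let $\kappa\le\kappa_0(Q)$ be sufficiently small. In this derivation $Y,F,H_k$ and $m$ denote the corresponding linear combinations, and $v=\sum q_iq_jv(x_i,x_j)$. The sign properties and (3.6), (4.2), (4.5) and (4.6) carry over, and they give $\sigma^2=v+O(\kappa\theta)$. We set

$$I_1=a\int H_1\lesssim\kappa n,\qquad I_2=a^2\int H_1^2\lesssim\theta,\qquad J=\tfrac12\varepsilon a^2\iint H_2\lesssim\varepsilon\lambda\theta .$$

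For a lower bound, we give the sinks the modified density $\varepsilon(1-\zeta)$, where $\zeta=aH_1-\varepsilon I_1=O(\kappa)$ has zero integral. By (4.2), the mean of $Y$ becomes $m+v+O(E)$. The relative entropy of the modified array is

$$N\varepsilon\int(1-\zeta)\log(1-\zeta)=\tfrac12v+O(\kappa\theta).$$

Jensen's inequality bounds $\log\langle e^Y\rangle$ below by the difference of these two quantities:

$$\log\langle e^Y\rangle\ge m+\tfrac12v-O(E).\tag{4.13}$$

For an upper bound, Appendix C shows that a Poisson array with constant intensity $\rho$, restricted as in §4.1, satisfies

$$\log\langle e^Y\rangle_\rho\le\langle Y\rangle_\rho+\tfrac12I_2+O(E).\tag{4.14}$$

Let $Z_M$ be the average of $e^Y$ over $M$ uniform sinks, keeping $L$ and $C_H$ fixed. Since $D_yD_zF\le0$, the Cauchy–Schwarz inequality gives

$$Z_{M+2}\ge\Big\langle e^Y\Big(\varepsilon\int e^{-D_yF}dy\Big)^2\Big\rangle_M\ge Z_{M+1}^2/Z_M .$$

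Thus $t^MZ_M$ is convex in $M$ for every $t>0$. Averaging over a Poisson variable $M$ of mean $N$ yields $t^NZ_N\le e^{N(t-1)}\langle e^Y\rangle_\rho$, with $\rho=t(1-\varepsilon)$. We choose $t=1+\varepsilon I_1$, for which

$$N(t-1-\log t)\le\tfrac12\varepsilon I_1^2,\qquad(1-\rho)I_1=\varepsilon I_1-\varepsilon I_1^2+O(\varepsilon\theta).$$

Then (4.2) and (4.14) give

$$\log\langle e^Y\rangle\le m+\tfrac12v+J+O(E).\tag{4.15}$$

If $aL\ge1$, then $\varepsilon\lambda\le\kappa$, so $J=O(E)$ and (4.15) matches (4.13).

If $aL<1$, then $\theta\le2$ and moving one sink changes $Y$ by at most $Q$. Applying (4.15) with $Q$ doubled shows that $\langle e^{2tW}\rangle=1+O(\theta)$ for $0\le t\le1$. Since $\langle e^{tW}\rangle\ge1$, we have $\operatorname{Var}e^{tW}\lesssim\theta$. Now (4.10) gives

$$\langle We^{tW}\rangle=t\sigma^2\langle e^{tW}\rangle+t\operatorname{Cov}(T,e^{tW})+O\Big(\sum_j\langle e^{tW}\Delta_j^2|\tilde\Delta_j|\rangle\Big).$$

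The covariance is $O(\kappa\theta)$, because $\operatorname{Var}T\lesssim\kappa^2\theta$ by Appendix B. Conditionally on $\xi_j$ and $\xi_j'$, we have $\|e^{tW}\|_2\lesssim1$, and the $L^6$ norms of $\Delta_j$ and $\tilde\Delta_j$ are $O(\kappa[w(\xi_j)+w(\xi_j')])$. The final sum is therefore $O(\kappa^3n)=O(\kappa\theta)$. Dividing by $\langle e^{tW}\rangle$ and integrating in $t$ gives $\log\langle e^W\rangle=\frac12v+O(\kappa\theta)$.

In both cases, for $\kappa\le\kappa_0(Q)$ and with no restriction on $\theta$,

$$\boxed{\ \log\Big\langle\prod_i\Big[\frac{C(x_i)}{C_H(x_i)}\Big]^{q_i}\Big\rangle=\sum_iq_im(x_i)+\tfrac12\sum_{i,j}q_iq_jv(x_i,x_j)+O((\kappa+\varepsilon)\theta).\ }\tag{4.16}$$

In particular,

$$\langle C\rangle=C_He^{m+v/2+O(E)},\qquad\frac{\operatorname{Cov}(C(x_1),C(x_2))}{\langle C(x_1)\rangle\langle C(x_2)\rangle}=e^{v(x_1,x_2)+O(E)}-1.\tag{4.17}$$

In the distinguished limit $\mathrm{Pe}=O(\varepsilon)$, $\mathrm{Da}\asymp\varepsilon^2$, we have $E\asymp\varepsilon^2$. There (4.17) proves the covariance formula of Russell & Jensen (2020) with error $O(\varepsilon^2)$. Their $O(\varepsilon)$ corrections to the mean sum to $\varepsilon aC_H\int H_1$. The remaining terms of $m+\frac12v$ are of the same order, and they correspond to the second-order correction found formally by Price et al. (2022).

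The exponential form extends well beyond this limit. Since $E\le\kappa\theta+2\kappa^2$, the moments have small relative error throughout $\theta\ll\kappa^{-1}$, although additive corrections cease to be small at $\theta\asymp1$.

### 4.5 Validity and magnitudes across parameter space

We now drop the bound on $\kappa$ and consider any sequence of values of $(N,\mathrm{Pe},\mathrm{Da},x)$ with $x+\lambda\ge1$. If $\theta\to0$, then $\kappa$, $m$ and $v$ tend to zero, and (4.16) shows that $C/C_H\to1$ in mean square.

Otherwise there is a subsequence on which $\theta\ge c$ and $\kappa$ is either bounded or divergent. If $\kappa$ is bounded, then $\langle Y\rangle\gtrsim\theta\gtrsim\sigma^2$. Cantelli's inequality gives

$$\mathbb P(Y\ge\tfrac12\langle Y\rangle)\ge\frac{\langle Y\rangle^2}{\langle Y\rangle^2+4\sigma^2}\ge c,$$

and Jensen's inequality gives $\langle C\rangle/C_H\ge e^{c\theta}$. If $\kappa\to\infty$, Appendix D shows that $C/C_H\to\infty$ in probability. We conclude that

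$$\boxed{\ \frac{C(x)}{C_H(x)}\to1\text{ in probability}\iff\frac{\langle C(x)\rangle}{C_H(x)}\to1\iff\mathrm{Da}^2\lambda^2(x+\lambda)\to0.\ }\tag{4.18}$$

Within the penetration depth $x\lesssim\kappa^{-1}$, the criterion reduces to $\mathrm{Da}\ll1+\mathrm{Pe}$. This contains the region $\mathrm{Da}\ll1$, $\mathrm{Pe}\ll1$ that Russell & Jensen (2020) inferred from the overall magnitudes of their corrections. Relative accuracy at every point is more demanding. Since $\theta(L)\asymp\min(a^2\varepsilon^{-3},\,a^2\varepsilon^{-1}\mathrm{Pe}^{-2},\,a\varepsilon^{-1})$, it holds if and only if

$$\mathrm{Da}\ll\varepsilon+\varepsilon^{1/2}\,\mathrm{Pe}.\tag{4.19}$$

Table 1 lists the magnitudes given by (4.4) and (4.9) when diffusion [D], uptake [U] or advection [A] determines $\lambda$.

| Region | $\kappa$ | $\langle Y\rangle$ at $L/2$ | $\sigma^2$ at $L/2$ | $\sigma^2$ at $L$ |
|---|---|---|---|---|
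| A/D/U | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ |
| D | $\mathrm{Da}/\varepsilon$ | $\kappa$ | $\kappa^2/\varepsilon$ | $\kappa^2/\varepsilon$ |
| U | $\mathrm{Da}^{1/2}$ | $\kappa^2/\varepsilon$ | $\kappa^2/\varepsilon$ | $\kappa(1+\kappa^2/\varepsilon)$ |
| A | $\mathrm{Da}/\mathrm{Pe}$ | $\kappa+\kappa^2/\varepsilon$ | $\kappa^2/\varepsilon$ | $\kappa^2\mathrm{Pe}^{-1}(1+\kappa^2/\varepsilon)$ |

*Table 1. Two-sided magnitude estimates for the log-concentration, for $\kappa\le\kappa_*$.*

At the outlet $H_1=\gamma$ and $H_2=\Gamma^2$. Inserting (3.9) into (4.9), with $\kappa\to0$, $N\to\infty$ and $\phi L\to\infty$, the logarithm of the transmitted flux has variance

$$\sigma^2(L)\sim\frac{\alpha^2}{4\phi}\big(1+R^2+\alpha^2N\big),\qquad\alpha=\frac{\mathrm{Da}}{2\phi}.\tag{4.20}$$

The terms $1+R^2$ come from $v$ and represent sinks near the two boundaries. The last term comes from $v_2$ and represents close pairs throughout the domain. Beyond the threshold (4.19), the first-order formula $v$ underestimates this variance by an unbounded factor.

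## 5. Discussion

We have shown that the effects of uniformly random sinks combine multiplicatively. Away from the boundaries, the covariance integral of Russell & Jensen (2020) remains useful far outside the range of their additive expansion, once it is normalized and placed in an exponent. The bound (4.12) covers Gaussian fluctuations in the distinguished limit, broad lognormal fluctuations in long domains and the advective staircase, with one constant.

The parameter $\theta$ distinguishes weak sinks from weak cumulative disorder. For weak sinks far from both boundaries, $m\approx\varepsilon\alpha x+\frac12\alpha^2x$ and $v\approx\alpha^2x(1-\varepsilon x)$. The rates $\frac12\alpha^2$ and $\alpha^2$ agree with known weak-disorder expansions for an infinite line (see Texier, 2020). Fixing the number of sinks suppresses the single-sink fluctuations at the outlet but leaves the bias. Homogenization can therefore underestimate the transmitted flux by a large factor even when that flux varies little between realisations.

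Some limitations remain. The distributional bounds are pointwise in $x$, and we have not evaluated their constants. For $\kappa\asymp1$ we have determined only the orders of the mean and variance, and for $\kappa\to\infty$ only the failure of homogenization. Normally perturbed lattices involve further cancellations and are not treated here. The factorization (3.1) is special to one dimension, so higher-dimensional arrays will require a different argument.

## Appendix A. Estimates for the Green's function

Let $\nu\ge a\mu$, where $\mu$ is a sum of independent components as in §3.2. A component of mean density $p$ contributes a factor of at most $\exp[-(1-e^{-1})\int_Ap]$ to $\langle e^{-\mu(A)}\rangle$. Hence $\langle e^{-\mu(A)}\rangle\le e^{-|A|/10}$ for every measurable set $A$. We show that

$$\|\omega(y,z)\|_p\lesssim e^{-c(z-y)/\lambda},\qquad\|\gamma(y)\|_p\lesssim\lambda.\tag{A.1}$$

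Since $\omega\le1$, it suffices to bound its mean, for which we use $\omega(y,z)\le\psi_-(y)/\psi_-(z)$.

If $\lambda=L$, the first bound is trivial. If $\lambda=\mathrm{Pe}^{-1}$, then $u=\psi_-'-\frac12\mathrm{Pe}\,\psi_-$ satisfies $u'=-\frac12\mathrm{Pe}\,u+\nu\psi_-$ with $u(0)=0$. Thus $u\ge0$ and $\omega\le e^{-\mathrm{Pe}(z-y)/2}$.

If $\lambda=a^{-1/2}=\kappa^{-1}$, set $r=100\kappa_*\lambda\ge100$ and place $B=\lfloor(z-y)/2r\rfloor$ consecutive blocks of length $2r$ in $(y,z)$. Call a block good if its first half has $\mu$-mass at least $r/20$. By convexity, $\psi_-$ grows across a good block by a factor of at least $1+ar^2/20>e$.

By Markov's inequality, any $j$ specified blocks are all bad with probability at most $e^{jr/20}e^{-jr/10}\le e^{-5j}$. At least half the blocks are therefore good, except with probability at most $2^Be^{-5B/2}\le e^{-B}$. This gives $\langle\omega\rangle\le e^{-B/2}+e^{-B}$, as required.

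If $\gamma(y)\ge2t$, then (3.2) implies $y+t<L$ and $\omega(y,y+t)\ge e^{-1}$. Hence $\mathbb P(\gamma(y)\ge2t)\lesssim e^{-ct/\lambda}$, which completes (A.1). Hölder's inequality and (3.5) now give (3.6). Only sinks to the right of $y$ were used, so for a Poisson array (A.1) also holds conditionally on any configuration to the left of $y$.

For the lower bounds we use the variational characterization

$$\frac1{\gamma(y)}=\min_{f(y)=1,\ f(L)=0}\Big\{\int(f'^2+\tfrac14\mathrm{Pe}^2f^2)+\int f^2d\nu+\tfrac12\mathrm{Pe}f(0)^2\Big\}.$$

For $y\le L-\frac12\lambda$, a tent function of half-width $\frac12\lambda$, truncated at the inlet, gives

$$1/\gamma(y)\le5/\lambda+\nu([y-\tfrac12\lambda,y+\tfrac12\lambda]).\tag{A.2}$$

If $\langle\nu\rangle\le a\,dy$, the last term is at most $2/\lambda$ with probability at least $\frac12$. An added mass $2a$ contributes at most $2\kappa_*/\lambda$. On this event $\gamma(y)\ge4c_0\lambda$, where $c_0=1/(28+8\kappa_*)$.

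By (3.2), we then have $\gamma\ge3c_0\lambda$ and $\omega\ge e^{-1}$ at points within $c_0\lambda$ of $y$. Finally, (3.8) follows from

$$h_1(y)=\gamma(y)\omega(x\wedge y,y),\qquad h_2(y,z)\ge\Gamma(\Gamma-\Gamma^x)=\gamma(y)\gamma(z)\omega(x\wedge y,z)\quad(y\le z).$$

## Appendix B. Variances of the resampling sums

Write $\Sigma=\sigma^2+\kappa^4\lambda n$ and $\tilde b=b_1-\varepsilon\int b_1$. Then $|\tilde b|\lesssim\kappa$ and $N\langle\tilde b(\xi)^2\rangle\le\sigma^2$, and we note that $\kappa^2(1+\lambda)\lesssim1$. The argument uses only upper bounds, so it also applies to the linear combinations in §4.4.

Let $Z=D_yF$ be evaluated on between $N-3$ and $N-1$ uniform sinks. Revealing the sinks one at a time produces martingale increments $d_i$, which satisfy (Burkholder, 1973)

$$\langle(Z-\langle Z\rangle)^4\rangle\lesssim\Big\|\sum_i\langle d_i^2\mid\xi_1,\dots,\xi_{i-1}\rangle\Big\|_2^2+\sum_i\langle d_i^4\rangle.$$

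The variable $Z$ depends on $\xi_i$ only through $D_{\xi_i}D_yF$, evaluated on the other sinks. By (3.6) and conditional Jensen inequalities, each conditional variance has $L^2$ norm $O(\varepsilon\kappa^4\lambda w(y))$, and $\langle d_i^4\rangle\lesssim\varepsilon\kappa^8\lambda w(y)$. Thus

$$\langle(Z-\langle Z\rangle)^4\rangle\lesssim\kappa^8(\lambda+\lambda^2)w(y).\tag{B.1}$$

Since $\Delta_j=D_{\xi_j'}F-D_{\xi_j}F$, evaluated on the other sinks, we deduce

$$N\langle\Delta_j^4\rangle\lesssim\kappa^2\sigma^2+\kappa^8(\lambda+\lambda^2)n\lesssim\kappa^2\Sigma.\tag{B.2}$$

The Efron–Stein inequality bounds $\operatorname{Var}T$ by half the sum of its mean-square changes when each of the $2N$ variables is resampled. Suppose that $\xi_i$ or $\xi_i'$ is resampled, and give the new variable the label $i$ as well. The change in the $i$th summand of $T$ has mean square $O(\langle\Delta_i^4\rangle)$. By (B.2), these changes contribute $O(\kappa^2\Sigma)$ in total.

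For $j\ne i$, let $X_j$ be the change in the $j$th summand. We condition on all variables labelled $i$, $j$ and any third label $l$. The change in $\Delta_j$ or $\tilde\Delta_j$ is a signed sum of at most four second differences. Its conditional $L^4$ norm is $O(\kappa^2e_{ij})$, where $e_{ij}$ is the sum of $w(y,z)$ over locations $y$ labelled $j$ and $z$ labelled $i$.

Removing the two fixed sinks labelled $i$ and $l$ changes $D_yF$ by $O(\kappa^2w(y))$ in $L^4$. The mean of the result differs from $b_1(y)$ by the same order. By (B.1), the conditional $L^4$ norms of $\Delta_j$ and $\tilde\Delta_j$, before or after resampling, are therefore $O(u_j)$, where

$$u_j=u(\xi_j)+u(\xi_j'),\qquad u(y)=|\tilde b(y)|+\kappa^2(1+\lambda)^{1/2}w(y)\lesssim\kappa.$$

Hölder's inequality gives $\langle|X_jX_l|\rangle\lesssim\kappa^4\langle e_{ij}e_{il}u_ju_l\rangle$, including the case $j=l$.

For $j=l$ this is $O(\varepsilon^2\kappa^6\lambda n)$. For $j\ne l$ we use $2u_ju_l\le u_j^2+u_l^2$ and integrate twice using (3.7), obtaining $O(\kappa^4\varepsilon^2\lambda^2\langle u(\xi)^2\rangle)$. Summing over $i$, $j$ and $l$,

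$$\operatorname{Var}T\lesssim\kappa^2\Sigma+\kappa^6\lambda n+\kappa^4\lambda^2[\sigma^2+\kappa^4(1+\lambda)n]\lesssim\kappa^2\Sigma.$$

The same proof applies to $T^*$, because taking a modulus does not increase differences.

## Appendix C. Exponential averages for a Poisson array

Let $\mathcal F_y$ be generated by the sinks in $(0,y)$. A square-integrable functional $Z$ of a Poisson process has the Clark–Ocone representation (Last & Penrose, 2011)

$$Z-\langle Z\rangle=\int\langle D_yZ\mid\mathcal F_y\rangle\,(\mu(dy)-\rho\,dy).$$

This implies $\operatorname{Var}Z\le\rho\int\langle(D_yZ)^2\rangle dy$. For bounded predictable $\beta$ we also have the exponential martingale identity

$$\Big\langle\exp\Big[\int\beta\,(d\mu-\rho\,dy)-\rho\int(e^\beta-1-\beta)\,dy\Big]\Big\rangle=1.\tag{C.1}$$

Put $u(y)=\langle D_yF\mid\mathcal F_y\rangle$. The conditional form of (A.1) gives $0\le u\lesssim\kappa$ for every configuration. Let $r=1+\kappa$ and $S=\rho\int(e^{-ru}-1+ru)\,dy\ge0$. Hölder's inequality and (C.1), with $\beta=-ru$, give

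$$\log\langle e^{Y-\langle Y\rangle}\rangle\le\kappa\log\langle e^{S/\kappa}\rangle.\tag{C.2}$$

We now apply the representation to $S/\kappa$, whose integrand is $\beta(z)=\langle D_zS\mid\mathcal F_z\rangle/\kappa$. A sink at $z$ leaves $u(y)$ unchanged for $y<z$, and changes it by $\langle D_zD_yF\mid\mathcal F_y\rangle$ for $y>z$. Using (3.5), the conditional form of (A.1) and the Cauchy–Schwarz inequality,

$$|\beta(z)|\lesssim\int_z^L\langle|D_zD_yF|\mid\mathcal F_z\rangle\,dy\lesssim\kappa^2\lambda\,\Omega(z)^{1/2}\le\kappa\,\Omega(z)^{1/2},$$

where $\Omega(z)=\langle\omega(x\wedge z,z)\mid\mathcal F_z\rangle\le1$. Applying (C.1) to $2\beta$, and using Cauchy–Schwarz again, gives

$$\langle e^{(S-\langle S\rangle)/\kappa}\rangle\le\Big\langle\exp\Big(\tau\int\Omega\Big)\Big\rangle^{1/2},\qquad\tau=K\kappa^2.$$

We have $\int_0^x\Omega=x$, while

$$\Big\langle\exp\Big(\tau\int_x^L\Omega\Big)\Big\rangle-1\le\tau\int_x^L\langle\Omega(z)\rangle e^{\tau(z-x)}dz\lesssim\tau\lambda.$$

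The last step uses (A.1) and the smallness of $\tau\lambda\le K\kappa$. The right-hand side of (C.2) is therefore at most $\langle S\rangle+O(\kappa\theta)$.

Finally, $\langle S\rangle\le\frac12\rho r^2\int\langle(D_yF)^2\rangle dy$. By (4.1), $\langle D_yF\rangle=aH_1+O(\kappa^2w)$, and the variance inequality gives $\operatorname{Var}(D_yF)\lesssim\kappa^4\lambda w\le\kappa^3w$. Hence $\langle S\rangle\le\frac12I_2+O(E)$, which proves (4.14).

## Appendix D. Very strong sinks

Suppose that $\kappa\to\infty$ with $x+\lambda\ge1$. Then $\lambda\to0$, so eventually $x\ge\frac12$. Put $a_0=\max(1,\mathrm{Pe})$ and $A=a/a_0$. From (2.2), $A\to\infty$ and $\kappa\ge A^{1/2}$.

The bound (A.2) holds for every $\kappa$, and it gives $H_1\ge\lambda/6$ on $(0,x/2)$. By monotonicity,

$$F(a\,dy)-F(a_0\,dy)\ge(a-a_0)\int H_1\gtrsim A^{1/2}x.$$

Since $F$ is increasing and its second differences are non-positive,

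$$F(a\mu)-F(a_0\,dy)\le\sum_jD_{\xi_j}F(a_0\,dy).$$

The problem with uptake $a_0$ has $\kappa=1$ and $\lambda=1/a_0$, so (3.6) applies to it with absolute constants. By (3.4), each term of the sum lies between zero and $\log(1+ah_1)\le4(ah_1)^{1/4}$, where $ah_1\lesssim Aw$. The sum therefore has mean $O(A^{1/4}x)$. Markov's inequality gives $Y\ge cA^{1/2}x$ with probability $1-O(A^{-1/4})$, so $C/C_H\to\infty$ in probability.
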